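\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{demma}{Discharging-Lemma}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{conjecture}{Conjecture}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\medskip}
\newcommand{\f}{\varphi}

\title{Toroidal graphs are acyclically $7$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A proper vertex coloring of a graph is acyclic if no cycle uses only two colors.
Borodin conjectured that on every surface other than the sphere, acyclic coloring needs no more colors than proper coloring does.
Alon, Mohar and Sanders (1996) disproved this for large genus and suggested that it might fail on every surface.
For the torus, the answer has been known since the 1970s to be $7$ or $8$.
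In this paper, we prove that every toroidal graph is acyclically $7$-colorable.
The bound is attained by $K_7$, so the conjecture is true for the torus.
We first show by discharging that every triangulation of the torus with minimum degree at least four contains a structure from one of six groups.
We then color the graph by induction, using local recolorings and the way in which bichromatic paths can cross on the torus.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and a graph is {\em toroidal} if it can be embedded in the torus.
A proper vertex coloring is {\em acyclic} if there is no {\em bichromatic} cycle, that is, if any two color classes induce a forest.
The {\em acyclic chromatic number} $a(G)$ is the least number of colors in an acyclic coloring of $G$.
For a surface $\Sigma$, let $\chi(\Sigma)$ and $a(\Sigma)$ be the largest chromatic number and the largest acyclic chromatic number of a graph embeddable in $\Sigma$.
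Clearly $a(\Sigma)\ge\chi(\Sigma)$.

Gr\"unbaum \cite{G73} introduced acyclic coloring and conjectured that five colors suffice for planar graphs, which was proved by Borodin \cite{B79}.
For the other surfaces, Borodin proposed the following (see \cite{AMS96}).

\begin{conjecture}\label{conj}
If $\Sigma$ is not the sphere, then $a(\Sigma)=\chi(\Sigma)$.
\end{conjecture}

Albertson and Berman \cite{AB76} showed that the torus needs at most three more colors than the sphere, and hence at most $8$.
They also gave the bound $4g+4$ for the orientable surface of genus $g>0$ \cite{AB78}.
Alon, Mohar and Sanders \cite{AMS96} proved that $a(\Sigma)$ grows like $g^{4/7}$ up to a logarithmic factor.
This refutes Conjecture~\ref{conj} for large genus, and they remarked that it may well be false for all surfaces.
They also proved the bound $7$ for the projective plane, whose chromatic number is $6$.

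More is known when there are no short non-contractible cycles.
On a fixed surface, such graphs are acyclically $7$-colorable by Kawarabayashi and Mohar \cite{KM10},
and acyclically $9$-list-colorable by Postle, Smith-Roberge and Vicenzo \cite{PSV24}.
For arbitrary toroidal graphs, to our knowledge, $8$ has remained the best bound.
We determine the exact value.

\begin{theorem}\label{main}
If $G$ is a toroidal graph, then $a(G)\le 7$.
\end{theorem}

Since $K_7$ is toroidal, the torus has acyclic chromatic number exactly $7$ and satisfies Conjecture~\ref{conj}.

The closest earlier argument is the proof by Borodin, Fon-Der-Flaass, Kostochka, Raspaud and Sopena \cite{BFKRS02} that planar graphs are acyclically $7$-list-colorable.
We follow them in passing to a triangulation, in replacing vertices of small degree by edges between their neighbors, and in comparing bichromatic paths.
Our configurations ($A_1$) and ($A_3$) below are close relatives of theirs.
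Two difficulties arise on the torus.
Bichromatic paths that would have to meet in the plane can avoid each other by using the handle, as pointed out in \cite{PSV24}.
Moreover, Euler's formula gives total charge zero, so all cases of equality in the discharging must be colored as well.

Section 2 lists six groups of local structures and proves that they are unavoidable.
Section 3 carries out the inductive step for each of them, and Section 4 contains closing remarks.

\section{Notations and the six groups of local structures}
In this section, $G$ is a triangulation of the torus with minimum degree at least $4$.
We write $d(v)$ for the degree of $v$.
A $k$-, $k^+$- or $k^-$-{\em vertex} has degree equal to, at least, or at most $k$, and we use the same prefixes for neighbors.
The {\em link} of $v$ is the cycle formed by its neighbors in their order around $v$.

\begin{theorem}\label{structure}
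The triangulation $G$ has at least one of the following structures, also called configurations.
\begin{description}
\item[{\rm ($A_1$)}] A $4$-vertex with a neighbor $x$ such that one of the following holds:
 \begin{description}
 \item[{\rm ($A_{1.1}$)}] $d(x)\le 6$;
 \item[{\rm ($A_{1.2}$)}] $d(x)=7$ and $x$ has a second $4$-neighbor;
 \item[{\rm ($A_{1.3}$)}] $d(x)=7$ and $x$ has two $5$-neighbors which, in the link of $x$, are neither consecutive nor the two neighbors of an $8^+$-vertex.
 \end{description}
\item[{\rm ($A_2$)}] An $8$-vertex with four $4$-neighbors, each of whose other neighbors is also an $8$-vertex with four $4$-neighbors.
\item[{\rm ($A_3$)}] A $5$-vertex $v$ with link $v_1v_2v_3v_4v_5$ such that one of the following holds:
 \begin{description}
 \item[{\rm ($A_{3.1}$)}] $v$ has a $5$-neighbor and another $6^-$-neighbor;
 \item[{\rm ($A_{3.2}$)}] $d(v_1)=d(v_4)=6$, and either one of $v_2,v_3,v_5$ is a $6$-vertex or all three are $7$-vertices.
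 \end{description}
\item[{\rm ($A_4$)}] A $7$-vertex $y$ with link $v\,x\,q'f'o\,f\,q$, where $v,x,f,f'$ are $5$-vertices.
\item[{\rm ($A_5$)}] A $5$-vertex $v$ with link $x\,y\,q\,t\,p$, where $y$ has link $v\,q\,a_1a_2\,m\,x$ and $x$ has link $v\,p\,b_1b_2\,m\,y$, such that all of the following hold:
 \begin{itemize}
 \item $d(a_1)\le 6$ or $d(a_2)=5$;
 \item $d(b_1)\le 6$ or $d(b_2)=5$;
 \item if $d(a_1)=d(b_1)=6$, then $pq\notin E(G)$.
 \end{itemize}
\item[{\rm ($A_6$)}] Every vertex has degree $6$.
\end{description}
\end{theorem}

We prove Theorem~\ref{structure} by contradiction, and suppose until the end of this section that none of ($A_1$)--($A_6$) occurs.

\subsection{Structural properties}
A {\em run} of a vertex $u$ is a maximal sequence of consecutive $5$-vertices in its link.
A $7$-vertex is {\em overloaded} if it has a $4$-neighbor and at least two runs.

\begin{lemma}\label{props}
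\begin{description}
\item[{\rm (1)}] All neighbors of a $4$-vertex are $7^+$-vertices, and a $7$-vertex has at most one $4$-neighbor.
\item[{\rm (2)}] A $5$-vertex has either one $5$-neighbor and four $7^+$-neighbors, or no $5$-neighbor and at least three $7^+$-neighbors. In particular, a run has at most two vertices.
\item[{\rm (3)}] An overloaded vertex $x$ has exactly two $5$-neighbors. In the link of $x$ they are the two neighbors of an $8^+$-vertex, called the {\em support} of $x$, and one of them is also consecutive to a neighbor of the $4$-vertex.
\end{description}
\end{lemma}
\begin{proof}
Part (1) is the absence of ($A_{1.1}$) and ($A_{1.2}$).
Part (2) follows from the absence of ($A_3$), because any three vertices of a $5$-cycle include two that are not consecutive.

For (3), let the link of $x$ be $v\,y_1w_1w_2w_3w_4y_2$ with $d(v)=4$.
By (1), the $5$-neighbors of $x$ are among the $w_i$.
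As ($A_{1.3}$) is absent, $w_1$ and $w_4$ are not both $5$-vertices.
So up to symmetry the $5$-neighbors are $w_1$ and $w_3$, and then $d(w_2)\ge 8$.
\end{proof}

\subsection{Discharging}
Give each vertex $u$ the charge $\omega(u)=d(u)-6$. Euler's formula yields
\begin{equation}\label{euler}
\sum_{u\in V(G)}\omega(u)=0.
\end{equation}
Let $\omega'$ be the charge after the following rules are applied.
\begin{description}
\item[{\rm (R1)}] Each $4$-vertex receives $\frac12$ from each neighbor.
\item[{\rm (R2)}] For each face $uvw$ with $d(u)\ge7$, $d(v)=5$ and $d(w)\ge6$, the vertex $u$ sends $\frac16$ to $v$.
\item[{\rm (R3)}] Each overloaded vertex receives $\frac16$ from its support.
\end{description}

\begin{demma}\label{d1}
If $d(u)\le 6$, then $\omega'(u)\ge0$.
If $d(u)=5$ and $\omega'(u)=0$, then $u$ has a $5$-neighbor or has exactly three $7^+$-neighbors.
\end{demma}
\begin{proof}
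The $4$-vertices and the $6$-vertices end with charge $0$.
A $5$-vertex with a $5$-neighbor receives $2\cdot\frac16+2\cdot\frac13=1$.
Any other $5$-vertex receives $\frac13$ from each of its at least three $7^+$-neighbors.
\end{proof}

\begin{demma}\label{d2}
If $d(u)=7$, then $\omega'(u)\ge0$.
If equality holds, then $u$ is overloaded, or $u$ has three runs and no $4$-neighbor.
\end{demma}
\begin{proof}
Each run costs $u$ exactly $\frac13$, and there are at most three runs.
If $u$ has a $4$-neighbor and is not overloaded, then $\omega'(u)\ge1-\frac12-\frac13>0$.
If $u$ is overloaded, then $\omega'(u)=1-\frac12-\frac23+\frac16=0$.
\end{proof}

\begin{demma}\label{d3}
If $d(u)\ge8$, then $\omega'(u)\ge0$.
If equality holds, then $d(u)=8$, and $u$ has four $4$-neighbors or a neighbor $w$ with $\omega'(w)>0$.
\end{demma}
\begin{proof}
Split each amount that $u$ sends by (R1) or (R3) equally between the two faces at the edge joining $u$ to the receiver.
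A face at $u$ then accounts for at most $\frac14$.
It accounts for exactly $\frac14$ only if it contains a $4$-vertex, or contains a $5$-vertex and a vertex supported by $u$.
Hence $\omega'(u)\ge\frac34d(u)-6\ge0$.

In the case of equality, $d(u)=8$ and every face at $u$ is of one of these two kinds.
If $u$ has no $5$-neighbor, then it has four $4$-neighbors.
Otherwise its link alternates between $5$-vertices and vertices supported by $u$.
Let $x$ be one of the latter.
By Lemma~\ref{props}(3), some $5$-neighbor $w$ of $x$ has link $y\,x\,u\,x'z$ with $d(y)\ge7$.
Here $x'$ is overloaded too, so $z$ is not a $5$-vertex.
Thus $w$ has four $7^+$-neighbors and no $5$-neighbor, and $\omega'(w)>0$.
\end{proof}

\subsection{The case of equality}
By Eq.~(\ref{euler}) and Discharging-Lemmas~\ref{d1}--\ref{d3}, every final charge is $0$.
So the maximum degree is at most $8$, and every $8$-vertex has four $4$-neighbors.
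Such a vertex has no $5$-neighbor and cannot be a support.
Therefore every $7$-vertex has three runs and no $4$-neighbor.
All neighbors of a $4$-vertex are now $8$-vertices, so any $8$-vertex would give ($A_2$).
Hence all degrees are $5$, $6$ or $7$.

If two $5$-vertices are adjacent, then the third vertex of a face containing them gives ($A_4$).
So the link of every $7$-vertex contains exactly three $5$-vertices, no two consecutive.
In particular, any three consecutive vertices of such a link include a $5$-vertex.

Since ($A_6$) is absent, there is a $5$-vertex $v$.
It has two $6$-neighbors and three $7$-neighbors, and the $6$-neighbors are consecutive because ($A_{3.2}$) is absent.
Name the vertices as in ($A_5$).
If $d(a_1)=7$, then $d(a_2)=5$, since $q,y,a_2$ are consecutive in the link of $a_1$.
The same holds for $b_1$ and $b_2$.
The absence of ($A_5$) thus gives $d(a_1)=d(b_1)=6$ and $pq\in E(G)$.

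In the link of $q$, the vertices $t,v,y,a_1$ are consecutive, and the other two $5$-vertices must be next to $t$ and next to $a_1$.
The remaining position is taken by $p$.
So there are faces $wqt$ and $wqp$ for a $5$-vertex $w\ne v$.
Likewise there are faces $w'pt$ and $w'pq$ for a $5$-vertex $w'\neq v$, and $w\ne w'$ because $d(w)>3$.
Orient the torus so that $(v,q,t)$ is a positive face.
Passing across common edges, we find that
\[
(v,t,p),\quad (w',p,t),\quad (w',q,p),\quad (w,p,q),\quad (w,q,t)
\]
are positive as well.
Both faces at the edge $qt$ then traverse it from $q$ to $t$, which is impossible.
This proves Theorem~\ref{structure}.

\section{Acyclic $7$-coloring}
We prove Theorem~\ref{main} by induction on the number of vertices, using two known results.

\begin{lemma}\label{known}
\begin{description}
\item[{\rm (1)}] {\rm (\cite{B79})} Every planar graph is acyclically $5$-colorable.
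\item[{\rm (2)}] {\rm (\cite{A73})} Every $6$-regular triangulation of the torus is a quotient of the triangular lattice by a group of translations.
\end{description}
\end{lemma}

From now on, $G$ is a toroidal graph, every toroidal graph with fewer vertices is acyclically $7$-colorable, and we suppose for a contradiction that $G$ is not.

\subsection{Recoloring and crossing}
A {\em coloring} will mean an acyclic coloring $\f$ of an induced subgraph of $G$ with colors from $\{1,\dots,7\}$.
An {\em $(i,j)$-path} is a path whose vertices are all colored $i$ or $j$.

For a vertex $u$, colored or not, let $R_u$ be the set of colors on its neighbors.
Two neighbors of $u$ with the same color $j$ form a {\em repeated pair} at $u$.
This pair {\em blocks} a color $i\notin R_u$ if it is joined by an $(i,j)$-path avoiding $u$.
That path together with $u$ is a {\em blocking cycle}.
Note that both members of the pair then have a neighbor other than $u$ of color $i$.

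A color outside $R_u$ that is not blocked is {\em available} at $u$, and $A_u$ is the set of available colors.
These are exactly the colors that $u$ can take while all other colors are kept.
To {\em recolor} $u$ is to give it an available color different from its present one.
We call $u$ {\em rainbow} if it has no repeated pair, in which case $|A_u|=7-|R_u|$.

\begin{lemma}\label{basic}
\begin{description}
\item[{\rm (1)}] Let $u$ be uncolored and rainbow. If a neighbor $w$ of $u$ is recolored, then the former color of $w$ becomes available at $u$.
\item[{\rm (2)}] Let $u,u'$ be adjacent and uncolored. They can simultaneously take distinct colors $i\in A_u$ and $j\in A_{u'}$ whenever $i\notin R_{u'}$ or $j\notin R_u$.
Such colors exist if $A_u\neq\emptyset$ and $|A_{u'}|>\max\{1,|R_u\setminus R_{u'}|\}$.
\end{description}
\end{lemma}
\begin{proof}
In (1), any repeated pair at $u$ contains $w$, and no neighbor of $w$ has the former color of $w$.
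In (2), a bichromatic cycle would contain both $u$ and $u'$, which forces $i\in R_{u'}$ and $j\in R_u$.
For the last statement, take any $i\in A_u$.
Choose $j\in A_{u'}\setminus R_u$ if $i\in R_{u'}$, and $j\in A_{u'}\setminus\{i\}$ otherwise.
\end{proof}

The inductive hypothesis is always applied as follows.
We delete a nonempty set $X$ of vertices, draw some non-crossing edges in the space that is freed, and color the resulting toroidal graph.
This gives a coloring of $G-X$ in which the ends of each added edge have different colors. Moreover,
\begin{equation}\label{nopath}
\text{if an added edge is not an edge of $G$, then no bichromatic path of $G-X$ joins its ends.}
\end{equation}

\begin{lemma}\label{tri}
We may assume that $G$ is a triangulation of the torus with minimum degree at least $4$.
\end{lemma}
\begin{proof}
A vertex of degree at most $3$ could be deleted, with its neighbors made pairwise adjacent, and then colored last.
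So $G$ has minimum degree at least $4$.
It is also connected and, by Lemma~\ref{known}(1), non-planar.
Hence the faces of an embedding in the torus are discs, and each facial walk contains at least three different vertices.

Every such face can be triangulated without loops.
If some vertex occurs only once on the walk, draw all diagonals from it.
Otherwise cut off a triangle by a diagonal between two different vertices at distance two on the walk, and repeat.

Suppose that two parallel edges with ends $u,u'$ arise.
If the closed curve they form does not separate the torus, then $G-\{u,u'\}$ is planar.
We color it with five colors and give $u$ and $u'$ the other two.
If the curve separates, then each side contains a further vertex.
We color both sides by induction, each including the edge $uu'$, and permute colors so that they agree on $u,u'$.
A bichromatic cycle using both sides would give one within a side, through the edge $uu'$.
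In both cases $G$ is colored.
So the triangulation is simple, and we replace $G$ by it.
\end{proof}

Suppose that two cycles meet in exactly one vertex or exactly one edge.
They {\em cross} if their four other edges there alternate around that vertex or edge.
Let $[C]\in\mathbb Z_2^2$ be the mod $2$ homology class of a cycle $C$.

\begin{lemma}\label{cross}
\begin{description}
\item[{\rm (1)}] Two cycles that cross have different nonzero classes.
\item[{\rm (2)}] Two cycles of nonzero class that are disjoint, or meet in one vertex without crossing, have the same class.
\item[{\rm (3)}] If $[C]\ne0$, then no two cycles disjoint from $C$ cross.
\end{description}
\end{lemma}
\begin{proof}
On the torus, the mod $2$ intersection number of the classes $(a,b)$ and $(a',b')$ is $ab'+a'b$.
It equals $1$ exactly when the classes are different and nonzero.
This gives (1) and (2), which imply (3).
\end{proof}

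By Theorem~\ref{structure}, it remains to exclude ($A_1$)--($A_6$).
We do so in order, and at each point the earlier configurations are known to be absent.

\subsection{Configurations ($A_1$) and ($A_2$)}
\begin{lemma}
The graph $G$ does not contain {\rm ($A_1$)}.
\end{lemma}
\begin{proof}
Let $v$ have link $x\,y_1s\,y_2$, where $d(x)\le7$.
Delete $v$ and add $y_1y_2$.
As $v$ cannot be colored, $\f(x)=\f(s)$ and this pair blocks four colors.
Hence $d(x)=7$, which excludes ($A_{1.1}$).
Moreover $x$ has link $v\,y_1w_1w_2w_3w_4y_2$, where the seven vertices $s,y_1,y_2,w_1,\dots,w_4$ have distinct colors.
For each $i$ there is a blocking cycle $Z_i=v\,x\,w_i\,n_i\cdots s$, with $\f(n_i)=\f(s)$ and possibly $n_i=s$.

Uncolor $x$.
No $w_i$ can be recolored, for otherwise $x$ takes its former color by Lemma~\ref{basic}(1), and $v$ becomes rainbow.
The vertex $n_i$ and the two neighbors of $w_i$ in the link of $x$ have distinct colors.
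So a $4$-vertex $w_i$ would be rainbow and could be recolored.
This excludes ($A_{1.2}$).

Suppose that $d(w_i)=5$.
Since $w_i$ is not rainbow, its link can be written as $x\,z_i\,n_i\,u_i\,z_i'$ with $\f(u_i)=\f(z_i)$.
The pair $\{z_i,u_i\}$ blocks the three colors not used on $w_i,s,z_i,z_i'$.
Each corresponding blocking cycle crosses $Z_i$ at $w_i$.

Now let $w_i,w_j$ be $5$-vertices that are not consecutive in the link of $x$, and suppose that $z_i\ne z_j$.
Choose a blocking cycle $Y_j$ at $w_j$ for a color $c\notin\{\f(w_i),\f(z_i)\}$.
Then choose a blocking cycle $Y_i$ at $w_i$ for a color outside $\{c,\f(z_j)\}$.
The vertex $w_j$ is not on $Y_i$, since it neither has color $\f(z_i)$ nor has two neighbors of that color.
Comparing colors, we see that $Y_j$ is disjoint from both $Y_i$ and $Z_i$.
This contradicts Lemma~\ref{cross}(3).

Therefore $z_i=z_j=z$, and $z$ lies between $w_i$ and $w_j$ in the link of $x$.
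It is adjacent to $w_i$ and $w_j$, and has a neighbor of each color blocked at either of them.
As $z_i'\neq z_j'$, these account for all five colors other than $\f(z)$ and $\f(s)$.
The vertex $z$ is also adjacent to $x$, $n_i$ and $n_j$, where $n_i\ne n_j$ because $d(z)\ne4$.
Thus $d(z)\ge8$, which excludes ($A_{1.3}$).
\end{proof}

\begin{lemma}
The graph $G$ does not contain {\rm ($A_2$)}.
\end{lemma}
\begin{proof}
Let the central vertex $x$ have link $y_1f_1y_2f_2y_3f_3y_4f_4$, where $f_i$ has link $x\,y_is_iy_{i+1}$ and indices are modulo $4$.
Delete the $f_i$ and add the edges $y_iy_{i+1}$.
Let $k=|R_x|$, and let $j$ be the number of indices $i$ with $\f(s_i)=\f(x)$.

Suppose that $k+j\le 6$.
We color the $j$ corresponding vertices $f_i$ one by one, each time avoiding the colors of $x$ and of all its neighbors.
The remaining $f_i$ are rainbow and can be colored last.

It remains to achieve $k+j\le6$, which is automatic for $k=2$.
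If $k=4$, then $x$ has three available colors, and one of them gives $j\le1$.
So let $k=3$ and $j=4$, say with $\f(y_1)=\f(y_3)$.
Any recoloring of $x$ gives $j=0$, so we may assume that $\{y_1,y_3\}$ blocks three colors at $x$.

The link of $y_1$ is $x\,f_1s_1g\,o\,g's_4f_4$ with $d(g)=4$, and the blocked colors must be those of $g,o,g'$.
The link of $g$ is $y_1s_1h\,o$, and the blocking cycle through $g$ shows that $\f(h)=\f(y_1)$.
The only repeated pair at $g$ contains $y_1$.
So $g$ can be recolored with a color not used on $y_1,x,g,o,g'$.
Now $y_1$ has no neighbor with the former color of $g$.
We give that color to $x$ and obtain $j=0$.
\end{proof}

\subsection{Configuration ($A_3$)}
Let $v$ be any $5$-vertex, with link $v_1v_2v_3v_4v_5$ and indices modulo $5$.
The {\em outer neighbors} of $v_i$ are its $d(v_i)-3$ neighbors other than $v,v_{i-1},v_{i+1}$.
In every coloring of $G-v$, all colors outside $R_v$ are blocked.
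So the coloring is of {\em type I}, with one repeated pair at $v$ and three blocked colors,
or of {\em type II}, with two repeated pairs and four blocked colors.

\begin{lemma}\label{five}
\begin{description}
\item[{\rm (1)}] If $v_{i-1}v_{i+1}\in E(G)$, then there is a type I coloring whose repeated pair contains $v_{i+2}$, and one whose repeated pair contains $v_{i-2}$.
\item[{\rm (2)}] Suppose that the repeated pair of a type I coloring contains $v_1$, where $d(v_1)\le6$.
After $v_1$ is uncolored, no $6^-$-vertex among $v_2,\dots,v_5$ can be recolored.
Moreover $d(v_1)=6$, $d(v_2),d(v_5)\ge6$ and $d(v_3),d(v_4)\ge7$.
\end{description}
\end{lemma}
\begin{proof}
For (1), delete $v$ and join $v_{i-2}$ to $v_i$ and $v_{i+1}$.
Every possible repeated pair then contains $v_{i+2}$.
The other assertion is symmetric.

For (2), let $v_i$ have color $i$ for $2\le i\le5$, so that the colors in $B=\{1,6,7\}$ are blocked.
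Then $v_1$ has exactly three outer neighbors, and their colors form $B$.
Uncolor $v_1$, so that both $v$ and $v_1$ are rainbow.
If $v_3$ can be recolored, then $v$ takes color $3$ by Lemma~\ref{basic}(1), and $v_1$ is still rainbow and can be colored.

Suppose that $d(v_2)\le6$ and that $v_2$ is recolored with $c$.
Color $2$ is then available at each of $v$ and $v_1$.
\begin{itemize}
\item If $c=4$, give $2$ to $v$, which leaves $v_1$ rainbow.
\item If $c\in B$, give $2$ to $v_1$, which leaves $v$ rainbow.
\item If $c=5$, note that $v_2$ has at most three colored neighbors besides $v_3$, so some $c'\in B\cup\{4\}$ is not in $R_{v_2}$.
Give $(v_1,v)$ the colors $(2,c')$ if $c'\in B$, and $(4,2)$ otherwise.
The color $c'$ is not blocked, because the only repeated pair is $\{v_2,v_5\}$.
\end{itemize}
In each case $G$ is colored. The vertices $v_4$ and $v_5$ are symmetric to $v_3$ and $v_2$.

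If $d(v_2)=5$, then the three colored neighbors of $v_2$ form a path whose ends have different colors.
So $v_2$ is rainbow and can be recolored, which is impossible.
Finally, color $3$ is available at $v_1$.
With this color the pair $\{v_1,v_3\}$ must block $B$, so $v_3$ has outer neighbors of all three colors in $B$.
If $d(v_3)=6$, then $v_3$ is rainbow and can be recolored.
Hence $d(v_3)\ge7$.
\end{proof}

\begin{lemma}
The graph $G$ does not contain {\rm ($A_{3.1}$)}.
\end{lemma}
\begin{proof}
Label the link so that the two given neighbors form the set $S=\{v_1,v_2\}$ or $S=\{v_1,v_4\}$.
By Lemma~\ref{five}(2), no type I coloring has a repeated pair meeting $S$.
Delete $v$ and add $v_5v_2,v_5v_3$.
Every possible repeated pair meets $S$, so the coloring is of type II, with pairs $\{v_1,v_3\}$ and $\{v_2,v_4\}$.
All four blocked colors occur on outer neighbors of the vertices in $S$.

If $S=\{v_1,v_2\}$, there are at most four such outer neighbors, since one is shared. Hence $v_1$ is rainbow.
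If $S=\{v_1,v_4\}$, there are at most five, so one of $v_1,v_4$ has distinct blocked colors on all its outer neighbors and is rainbow.
Recoloring the rainbow vertex gives a type I coloring whose repeated pair meets $S$, a contradiction.
\end{proof}

\begin{lemma}
The graph $G$ does not contain {\rm ($A_{3.2}$)}.
\end{lemma}
\begin{proof}
By Lemma~\ref{five}(2),
\begin{equation}\label{noI}
\text{no type I coloring has $v_1$ or $v_4$ in its repeated pair.}
\end{equation}
Hence $v_5v_2,v_5v_3\notin E(G)$ by Lemma~\ref{five}(1).
Delete $v$ and add these two edges.
By (\ref{noI}), we may assume that $v_1,\dots,v_5$ have colors $1,2,1,2,3$.
By (\ref{nopath}),
\begin{equation}\label{np}
\text{there is no $(1,3)$-path from $v_5$ to $v_3$, and no $(2,3)$-path from $v_5$ to $v_2$.}
\end{equation}
In particular, there is no $(1,3)$-path from $v_1$ to $v_3$ and no $(2,3)$-path from $v_4$ to $v_2$.

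By (\ref{noI}), neither $v_1$ nor $v_4$ can be recolored.
So neither is rainbow, and each has at most two of the colors $4,5,6,7$ on its neighbors.
All four colors are blocked at $v$, so we may assume that
\[
R_{v_1}=\{2,3,4,5\},\qquad R_{v_4}=\{1,3,6,7\}.
\]
At $v$ there are blocking cycles $Z_4,Z_5$ through $v_1,v_3$, and $Z_6,Z_7$ through $v_2,v_4$, where the index is the blocked color.
Each of $Z_4,Z_5$ crosses each of $Z_6,Z_7$.

Let the links of $v_1$ and $v_4$ be $v\,v_5x_1x_2x_3v_2$ and $v\,v_5y_1y_2y_3v_3$.
We have $v_1v_4\notin E(G)$, since otherwise $v_4$ is some $x_i$ and has a neighbor of color $4$ or $5$.
There is exactly one repeated pair at $v_1$, say of color $\rho$.
It blocks $6$ and $7$, with blocking cycles $Y_6$ and $Y_7$.
On the path $v_5x_1x_2x_3v_2$ this pair encloses a vertex of color $4$ or $5$, and we name the colors so that it encloses color $5$.
Then $\rho\in\{2,3,4\}$, and both $Y_6$ and $Y_7$ cross $Z_5$ at $v_1$.

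Symmetrically, the repeated pair at $v_4$ has a color $\rho'\in\{1,3,6\}$.
It gives blocking cycles $Y_4,Y_5$, both crossing $Z_7$ at $v_4$.
All eight cycles have nonzero class.
Note that $v_1\notin Y_5$, because $v_1$ is not adjacent to $v_4$ and has only one neighbor of color $5$.
Similarly $v_4\notin Y_7$.

\begin{proposition}
$(\rho,\rho')$ is $(3,3)$ or $(2,1)$.
\end{proposition}

Indeed, let $\rho\ne\rho'$.
If $\rho\ne2$ and $\rho'\ne6$, then $Y_6$ is disjoint from the crossing cycles $Y_5$ and $Z_7$, contrary to Lemma~\ref{cross}(3).
The case $\rho'\ne1$, $\rho\ne4$ is symmetric.
This leaves $(2,1)$ and $(4,6)$.
For $(4,6)$, consecutive cycles in the sequence $Z_6,Y_7,Y_5,Z_4$ are disjoint, so $[Z_6]=[Z_4]$, a contradiction.

\medskip
{\bf Case 1.} $(\rho,\rho')=(3,3)$.

The vertex $v_5$ belongs to both repeated pairs, so it has neighbors of colors $4,5,6,7$, and $d(v_5)\ge7$.
Suppose that $d(v_5)=7$.
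Uncolor $v_5$ and recolor the now rainbow vertex $v_1$ with $6$.
Give $v_5$ color $1$, which is available because the only repeated pair at $v_5$ contains $v_1$.
Now $v_5$ has no neighbor of color $3$, and there is still no $(2,3)$-path from $v_4$ to $v_2$.
So $v$ can take color $3$.
Hence $d(v_5)\ge8$, and by symmetry we may assume that $d(v_2)=6$.

If $\f(x_2)=3$, then $\f(x_1)=5$ and $\f(x_3)=4$.
The cycle $Y_7$ then meets $Z_4$ only at $v_1$, without crossing it, and is disjoint from $Z_6$.
This gives the contradiction $[Z_4]=[Z_6]$.

So $\f(x_3)=3$, and the outer neighbors of $v_2$ have colors $3,6,7$.
Uncolor $v_2$.
By (\ref{np}) there is no $(2,3)$-path from $v_5$ to $x_3$, so $v_1$ can be recolored with $2$.
Then $v_2$ is rainbow and takes color $4$, contradicting (\ref{noI}).

\medskip
{\bf Case 2.} $(\rho,\rho')=(2,1)$.

The $x_i$ have colors $2,4,5$ and the $y_i$ have colors $1,6,7$, in some order.
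The repeated pairs enclose $x_3$ and $y_3$, so we may take $\f(x_3)=5$ and $\f(y_3)=7$.
The vertex $v_1$ has only one neighbor of each of the colors $4,5$, and $v_4$ has only one of each of $6,7$.
Hence $Y_6$ and $Y_7$ are disjoint from $Y_4$ and $Y_5$.

{Case 2.1.} $d(v_5)=6$.
Let the link of $v_5$ be $v\,v_1x_1u\,y_1v_4$.
The vertex $v_5$ cannot be recolored, since then $v$ could take color $3$.
A repeated pair at $v_5$ either has color $1$ and contains $v_1$, or has color $2$ and contains $v_4$.

If color $2$ is not repeated, then $6$ and $7$ are not blocked at $v_5$, so they occur on $u$ and $y_1$.
But then $v_5$ is rainbow and can be recolored.
Hence $2$ is repeated, and by symmetry so is $1$.
Thus $\f(y_1)=1$ or $\f(x_1)=2$, and we may assume the former.

Uncolor $v_5$.
By (\ref{np}) there is no $(1,3)$-path from $y_1$ to $v_3$, so $v_4$ can be recolored with $3$.
The only repeated pair at $v_5$ is now $\{v_1,y_1\}$, and one of the colors $6,7$ is available at $v_5$.
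Using it contradicts (\ref{noI}).

{Case 2.2.} $d(v_5)\neq6$.
By symmetry, $d(v_2)=6$ or $d(v_2)=d(v_3)=7$.
Besides $x_3$, the vertex $v_2$ has outer neighbors of colors $6$ and $7$.
If $d(v_2)=7$, let $e$ be the color of its fourth outer neighbor.
Besides $y_3$, the vertex $v_3$ has outer neighbors of colors $4$ and $5$.

The third vertex of the other face at $v_2v_3$ is an outer neighbor of both, different from $x_3$ and $y_3$.
So it is impossible that $e=1$ while the fourth outer neighbor of $v_3$ has color $2$.
By symmetry we assume that $e\ne1$.

For $i\in\{2,3,4\}$, let $z_i$ be the neighbor of $v_1$ of color $i$ other than $v_2$; thus $z_3=v_5$.
Uncolor $v_1$ and put $J=A_{v_2}\subseteq\{2,3,4\}$.

\begin{proposition}\label{paths}
For $i\in J$ and $j\in\{6,7\}$, there is an $(i,j)$-path in $G-\{v,v_1,v_2\}$ from $z_i$ to a neighbor of $v_2$ of color $j$.
\end{proposition}

For $i=2$, the path is part of $Y_j$.
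For $i=3$, recolor $v_2$ with $3$.
Its only neighbor of color $1$ is $v_3$, so by (\ref{np}) we can give color $1$ back to $v_1$.
Then $j$ must be blocked at $v$ by $\{v_2,v_5\}$.
For $i=4$, recolor $v_2$ with $4$.
Giving $j$ to $v_1$ would make $v$ rainbow, so $j$ is blocked at $v_1$ by $\{v_2,z_4\}$.
This proves Proposition~\ref{paths}.

Close each of these paths through the edge $v_1v_2$ to a cycle $W_{ij}$.
All the $W_{ij}$ are disjoint from $Y_5$, so no two of them cross.
Suppose that for distinct $i,i'\in J$, the cycles $W_{i6},W_{i'6}$ use the same neighbor of $v_2$, and so do $W_{i7},W_{i'7}$.
Of the two ways of matching these two neighbors with $z_i,z_{i'}$, one alternates around the edge $v_1v_2$.
So $W_{i6}$ crosses $W_{i'7}$, or $W_{i7}$ crosses $W_{i'6}$, a contradiction.
Consequently $|J|\le2$ if $e\in\{6,7\}$, and $J=\{2\}$ otherwise.
We finish according to the value of $e$.
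\begin{itemize}
\item If $d(v_2)=6$ or $e\in\{3,4\}$, then $v_2$ is rainbow and $|J|\ge2$, a contradiction.
\item If $e=5$, then color $3$ is blocked at $v_2$ by the pair of color $5$.
In the path of outer neighbors, this pair encloses a vertex of color $6$ or $7$.
So the blocking cycle crosses $Y_6$ or $Y_7$, although all these cycles are disjoint from $Y_4$.
\item If $e\in\{6,7\}$, let $\{e,e'\}=\{6,7\}$.
The outer neighbors of $v_2$ have colors $5,e,e',e$ in this order, and one of $3,4$ is blocked.
The blocking cycle crosses $Y_{e'}$, although both are disjoint from $Y_5$.
\end{itemize}
The last two cases contradict Lemma~\ref{cross}(3).
\end{proof}

\subsection{Configurations ($A_4$) and ($A_5$)}
In this subsection, the color of a vertex $p,q,t,\dots$ is denoted by the capital letter $P,Q,T,\dots$.

\begin{lemma}
The graph $G$ does not contain {\rm ($A_4$)}.
\end{lemma}
\begin{proof}
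Let the links of $v$ and $x$ be $x\,y\,q\,t\,p$ and $v\,y\,q't'p$.
By Lemma~\ref{five}, neither $pq$ nor $pq'$ is an edge.
Since ($A_{3.1}$) is absent, $f$ and $f'$ are adjacent to neither $v$ nor $x$.
Delete $v,x,y$, which frees a disc bounded by the walk $p\,t\,q\,f\,o\,f'q't'$.
Add $qo,oq',qq',pq,pq'$.

Suppose that $y$ has been given a color $Y$.
Let $k$ be the number of vertices among $f,f'$ that have a neighbor other than $y$ of color $Y$. Then
\[
|A_v|=3\ \text{ if } Y\notin\{P,T\},\qquad |A_v|\ge2-k\ \text{ if } Y=T,\qquad |A_v|\ge3-k\ \text{ if } Y=P.
\]
Indeed, a blocking cycle at $v$ continues from $y$ to $o$, to $q'$, or to one of those $k$ vertices.
When $Y=P$ it cannot continue to $q'$, by (\ref{nopath}).
The same bounds hold for $A_x$, with $T'$ in place of $T$.

We have $R_v\setminus R_x\subseteq\{Q,T\}$, and this set has at most one element if $T=T'$.
Lemma~\ref{basic}(2), applied in one order or the other, therefore colors both $v$ and $x$ in each of the following situations:
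\begin{description}
\item[{\rm (i)}] $Y\notin\{P,T,T'\}$;
\item[{\rm (ii)}] $k=0$;
\item[{\rm (iii)}] $k=1$ and $Y\ne Y_0$, where $Y_0=P$ if $T\ne T'$, and $Y_0=T$ if $T=T'$.
\end{description}

We now color $y$ so as to reach one of these situations.
The cases below refer to the coloring of $G-\{v,x,y\}$.
If $f$ is not rainbow, choose a color $N$ with $R_f\subseteq\{Q,O,N\}$.
If $f'$ is not rainbow, choose $N'$ with $R_{f'}\subseteq\{Q',O,N'\}$.

If $f$ is rainbow, then it can be uncolored and colored again after $y$.
Either it is then still rainbow, or $|R_f|=4$ and only $Q'$ and $F'$ can be blocked.
This creates no new bichromatic path from $q$ or $q'$ to $p$ avoiding $y$, so the bounds above remain valid.
The same applies to $f'$.

{\bf Case 1.} Neither $f$ nor $f'$ is rainbow.
A color outside $\{Q,O,Q',F,F',N,N'\}$ is available at $y$, since every repeated pair at $y$ contains $f$ or $f'$.
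Such a color gives (ii).
If there is none, then these seven colors are distinct and $y$ is rainbow.
Each of $N,N'$ gives $k=1$, and one of them gives (iii).

{\bf Case 2.} Exactly one is rainbow, say $f$.
Uncolor $f$ and give $y$ a color outside $\{Q,O,Q',F',N',Y_0\}$.
Then color $f$. We have (ii) or (iii).

{\bf Case 3.} Both are rainbow.
Uncolor both and give $y$ a color outside $\{Q,O,Q',P,T,T'\}$.
If $ff'\notin E(G)$, color $f'$ and $f$ in turn.
Otherwise let the neighbors of $f$ be $y,q,o,f',n$, and let those of $f'$ be $y,q',o,f,n'$.
Give $f'$ a color not used on $y,q,o,q',n,n'$.
It is available because any repeated pair at $f'$ contains $y$.
The neighbors of $f$ other than $y$ again have distinct colors, so $f$ can be colored.
We have (i).
\end{proof}

\begin{lemma}
The graph $G$ does not contain {\rm ($A_5$)}.
\end{lemma}
\begin{proof}
Put $a=a_1$ if $d(a_1)\le6$, and $a=a_2$ otherwise. Define $b$ likewise.
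Delete $v,x,y$ and add $pq,pm,qm$.
Also add the diagonal of $q\,a_1a_2m$ that avoids $a$, and the diagonal of $p\,b_1b_2m$ that avoids $b$.

If $y$ is not rainbow, then $|R_y|=3$ and the only repeated pair at $y$ contains $a$.
At most $d(a)-3$ colors are then blocked at $y$.
If exactly that many are blocked, then $a$ is rainbow and $y$ is its only uncolored neighbor.
In this event we recolor $a$, which makes $y$ rainbow.
It changes no color on a neighbor of $v$ or $x$, and it preserves (\ref{nopath}) for $pq$.
We treat $x$ and $b$ in the same way.
After at most two recolorings,
\begin{equation}\label{status}
\text{either } |R_y|=4 \text{ and } |A_y|=3,\quad\text{or } |R_y|=3 \text{ and } |A_y|\ge8-d(a)\ge2,
\end{equation}
and the same holds for $x$ and $b$.

Call $(i,j)\in A_x\times A_y$ {\em compatible} if giving $i$ to $x$ and $j$ to $y$ yields a coloring of $G-v$.

\begin{proposition}\label{compat}
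If $(i,j)$ is compatible, then $i\in\{Q,T\}$, $j\in\{P,T\}$, and $\max\{|R_x|,|R_y|\}=4$.
\end{proposition}

Here $R_x,R_y,A_x,A_y$ refer to the coloring of $G-\{v,x,y\}$.
The colors $P,Q,T$ are distinct, so every repeated pair at $v$ contains $x$ or $y$.
Type I is impossible by Lemma~\ref{five}(2), because $|A_x|,|A_y|\ge2$.
In type II we have $i\in\{Q,T\}$ and $j\in\{P,T\}$.
Moreover $R_x\cup R_y$ contains $P$, $Q$ and the four blocked colors, while $M\in R_x\cap R_y$.
This proves Proposition~\ref{compat}.

Suppose that $i\in A_x\setminus R_y$.
By Lemma~\ref{basic}(2), $(i,j)$ is compatible for all $j\in A_y\setminus\{i\}$.
Hence $i=T$ and $A_y=\{P,T\}$.
Then $T\in A_y\setminus R_x$, and the same argument gives $A_x=\{Q,T\}$.
By (\ref{status}) we get $|R_x|=|R_y|=3$, contrary to Proposition~\ref{compat}.

Thus $A_x\subseteq R_y\setminus\{M\}$, and symmetrically $A_y\subseteq R_x\setminus\{M\}$.
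Since $|A_x|\ge|R_x|-1$ and $|A_y|\ge|R_y|-1$, we obtain
\[
A_x=R_y\setminus\{M\},\qquad A_y=R_x\setminus\{M\},\qquad |R_x|=|R_y|.
\]

{\bf Case 1.} $|R_x|=|R_y|=3$.
By (\ref{status}), $d(a)=d(b)=6$.
So $a=a_1$, $b=b_1$ and $pq\notin E(G)$, and the repeated color at both $x$ and $y$ is $M$.
The pair $(Q,P)$ lies in $A_x\times A_y$ and is not compatible.
So there is a $(P,Q)$-path from $p$ to $q$, contradicting (\ref{nopath}).

{\bf Case 2.} $|R_x|=|R_y|=4$.
The sets $A_x$ and $A_y$ are disjoint, so by symmetry we may assume that $T\notin A_x$.
Let $i=\f(a)$, and let $i'$ be the color of the other vertex of $\{a_1,a_2\}$.
No pair $(i,j)$ with $j\in A_y$ is compatible, so $a$ has neighbors of all three colors in $A_y$.
Hence $a$ is rainbow and $y$ is its only uncolored neighbor.

Recolor $a$ and give $i$ to $y$, by Lemma~\ref{basic}(1).
The vertex $x$ is still rainbow and takes $i'$.
The neighbors of $v$ now have the distinct colors $P,Q,T,i,i'$, so $v$ can be colored.
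\end{proof}

\subsection{Configuration ($A_6$)}
Finally, let $G$ be $6$-regular.

\begin{lemma}\label{induced}
The link of every vertex is an induced cycle.
\end{lemma}
\begin{proof}
By Lemma~\ref{known}(2), $G$ is the Cayley graph of an abelian group with six distinct nonzero generators $\pm e,\pm f,\pm(e+f)$.
By the symmetries of the lattice, a chord may be assumed to join $e$ to $f$ or to $-e$.
Then $e-f$ or $2e$ is a generator.
As the generators are distinct and nonzero, this gives $f=2e$, $e=2f$, $f=-3e$ or $3e=0$.

In the first three cases, $G$ is the cube of a cycle and has treewidth at most $6$.
So it is a subgraph of a $7$-colorable chordal graph, and every proper coloring of a chordal graph is acyclic.

Let $3e=0$.
The cosets of $\{0,e,2e\}$ are triangles, called {\em rows}, which are arranged cyclically.
Suppose there are three rows.
Then the complement of $G$ is $2$-regular on nine vertices, so it contains a triangle or a path $abcd$.
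Use the triangle, or the sets $\{a,b\}$ and $\{c,d\}$, as color classes, and give every other vertex its own color.
This is an acyclic $7$-coloring.

With at least four rows, take five consecutive rows
\[
\{a_0,a_1,a_2\},\quad\{z,b_1,b_2\},\quad\{v,c,c'\},\quad\{z',b_1',b_2'\},\quad\{a_0',a_1',a_2'\},
\]
where the first and the last may coincide.
The non-edges between consecutive rows form perfect matchings.
We name the vertices so that these non-edges are
\[
a_0z,\ a_2b_1,\ a_1b_2,\ zv,\ b_1c',\ b_2c
\]
and their images under exchanging primed and unprimed names, with $v$ fixed.
Delete the three middle rows, color the rest by induction, and proceed as follows.
Each choice excludes at most six colors.
\begin{enumerate}
\item The vertex $z$ avoids the colors of $a_0,a_1,a_2,a_1'$, and $z'$ avoids those of $a_0',a_1',a_2',a_1,z$.
\item The vertex $v$ avoids the colors of $z,z'$, and every color occurring in both the first and the last row.
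\item The vertex $c$ avoids the colors of $z,z',v,a_0,a_1$, and $c'$ avoids those of $z,z',v,a_0',a_1',c$.
\item The vertex $b_2$ avoids the colors of $a_0,a_2,z,v,c$.
It also avoids $\f(z')$ if $\f(c')\in\{\f(a_0),\f(a_2)\}$, and $\f(c')$ otherwise.
Color $b_2'$ symmetrically.
\item The vertex $b_1$ avoids the colors of $a_0,a_1,z,v,c$.
It also avoids $\f(a_2)$ if $\f(b_2)=\f(a_1)$, and $\f(b_2)$ otherwise.
Color $b_1'$ symmetrically.
\end{enumerate}

The coloring is proper.
On a bichromatic cycle through $v$, both neighbors of $v$ would have another neighbor of color $\f(v)$.
By Step 2 they would be $b_1,b_2$ or $b_1',b_2'$, which are adjacent.
So we may ignore $v$.

The vertices of Steps 1 and 3 are rainbow when colored.
A bichromatic cycle created at $b_2$ would continue through $c'$ to one of $z,z',c$, whose colors were avoided.
The same applies to $b_2'$.

A bichromatic cycle created at $b_1$ would contain $a_1b_1b_2c'$ and continue to one of $z,z',c$.
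None of these has the color of $a_1$.
Similarly, one created at $b_1'$ would have to contain $a_1'b_1'b_2'c\,b_1$.
But $c$ is the only neighbor of $b_1$ with color $\f(c)$.
So the coloring is acyclic, a contradiction.
\end{proof}

\begin{lemma}
Configuration {\rm ($A_6$)} does not occur.
\end{lemma}
\begin{proof}
Let $v$ have link $v_0\cdots v_5$, with indices modulo $6$.
Let the other three neighbors of $v_i$ be $w_i,u_i,w_{i+1}$, in this order.
By Lemma~\ref{induced} they lie outside the link.
Delete $v,v_0,\dots,v_5$ and add the edges $w_iw_{i+1}$.
We regard $w_0,u_0,\dots,w_5,u_5$ as twelve {\em positions}, even if some of these vertices coincide. Put
\[
R_i=\{\f(w_i),\f(u_i),\f(w_{i+1})\},\qquad
S_i=\{1,\dots,7\}\setminus(R_i\cup R_{i+1}),\qquad
I(c)=\{i \mid c\in R_i\}.
\]
Then $|R_i|=3$ and $|S_i|\ge2$.
If $i$ or $i+1$ is in $I(c)$, then $|S_i\setminus\{c\}|\ge2$.

\begin{proposition}\label{wheel}
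Let $c$ be a color, and choose $g_i\in S_i\setminus\{c\}$ for all $i$.
Call $h$ a {\em gap} if $g_h=g_{h+1}$.
The coloring extends to $G$ if the following hold:
\begin{description}
\item[{\rm (1)}] no three consecutive $g_i$ are equal, and the $g_i$ do not alternate between two colors;
\item[{\rm (2)}] the colors $g_i$ are distinct for the non-gaps $i\in I(c)$;
\item[{\rm (3)}] for each gap $h\in I(c)$, at most one $j\in I(c)\setminus\{h\}$ is a gap or has $g_j\notin\{g_{h-1},g_{h+1}\}$.
\end{description}
\end{proposition}

To see this, give $c$ to $v$, and give $g_i$ to $v_i$ for each non-gap $i$.
By (2), no bichromatic cycle passes through $v$.
By (1), the link is not a bichromatic cycle.
Any other new bichromatic cycle contains a maximal subpath $v_iv_{i+1}\cdots v_j$ of the link.
This subpath is not a single vertex, since $|R_i|=3$.
It is not longer either, since $g_{j-1}\notin R_j$.

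The gaps are pairwise non-consecutive, and we color their vertices one by one.
For a gap $h$, the colors $g_{h-1}$ and $g_{h+1}$ are distinct and lie outside $R_h$.
If $h\notin I(c)$, then $v_h$ is rainbow.
Otherwise two colors are missing from its neighbors, and its only repeated pair contains $v$.
A blocked color must occur on some $v_j$ with $j\in I(c)$, so by (3) at most one color is blocked.
This proves Proposition~\ref{wheel}.

It remains to find suitable $c$ and $g_i$.
In each case below, we assume that the earlier cases do not apply.

\medskip
{\bf Case 1.} Two colors $a,b$ occupy no position.
Since $\sum_c|I(c)|=18$, some other color $c$ has $|I(c)|\le3$.
Rotate the indices so that $I(c)$ contains neither $\{1,4\}$ nor $\{2,5\}$.
Take $(g_0,\dots,g_5)=(a,a,b,a,a,b)$.

From now on the $g_i$ cannot alternate between two colors, since those colors would occupy no position.

\medskip
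{\bf Case 2.} For some $c$, the set $I(c)$ is $\{1,3\}$ or $\{0,1,3\}$ up to rotation and reflection.
Relabel so that it is one of these sets.
Choose $g_4$, and then $g_3\ne g_4$, $g_1\ne g_3$ and $g_2\ne g_1$.
If $0\in I(c)$, choose $g_0\ne g_3$ and then $g_5\ne g_0$.
Otherwise choose $g_5$ and then $g_0\ne g_5$.
Conditions (1)--(3) hold.

Call an index $i$ {\em tight} if $S_i=S_{i+1}$ and $|S_i|=2$.
For a tight $i$, the positions $w_i,u_i,w_{i+1},u_{i+1},w_{i+2}$ have distinct colors, and
\begin{equation}\label{tight}
\{\f(w_i),\f(u_i)\}=\{\f(u_{i+2}),\f(w_{i+3})\}.
\end{equation}
Outside Case 2, each of the colors $\f(u_i)$ and $\f(u_{i+2})$ must then occupy at least three positions.

\medskip
{\bf Case 3.} No color occupies exactly one position.
Then six colors occupy two positions each, and one color $c$ occupies none.
No index is tight, so we can choose $g_0\ne g_1$, $g_2\ne g_3$ and $g_4\ne g_5$.

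\medskip
{\bf Case 4.} Some color $c$ occupies exactly one position.
Rotate so that $0\in I(c)\subseteq\{5,0\}$. Conditions (2) and (3) are then automatic.
We can choose $g_1,\dots,g_4$ with no three consecutive terms equal, unless three consecutive sets $S_i\setminus\{c\}$ are the same singleton.
We then finish with $g_5\ne g_4$ and $g_0\ne g_1$.
So we may assume that
\begin{equation}\label{triple}
\text{every color occupying exactly one position lies in some $S_i$ with $i$ and $i+1$ tight.}
\end{equation}

Rotate again so that $1$ and $2$ are tight, and put $K=S_1=S_2=S_3$.
By (\ref{tight}), among the nine positions $w_1,u_1,\dots,w_5$, the color $\f(w_3)$ occurs once, the colors $\f(u_2)$ and $\f(u_3)$ occur twice each, and the colors of $K$ do not occur.
So the remaining positions $u_5,w_0,u_0$ carry $\f(u_2)$, $\f(u_3)$ and, since Case 1 does not apply, a color of $K$.
Thus $\f(w_3)$ occupies exactly one position.
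It is not in $S_1,S_2,S_3$, so $4$ and $5$ are tight by (\ref{triple}).
Now (\ref{tight}) gives
\[
\{\f(w_4),\f(u_4)\}=\{\f(u_0),\f(w_1)\},\qquad \{\f(w_5),\f(u_5)\}=\{\f(u_1),\f(w_2)\}.
\]
Hence $\f(w_0)\in K$ and $\{\f(u_5),\f(u_0)\}=\{\f(u_2),\f(u_3)\}$.
As $\f(w_4)$ differs from $\f(u_2)$ and $\f(u_3)$, we get $\f(w_4)=\f(w_1)$ and $\f(u_0)=\f(u_4)\ne\f(u_3)$.
It follows that $\f(u_1)=\f(u_3)=\f(u_5)$.

Let $c^*$ be this common color, so that $I(c^*)=\{1,3,5\}$.
Write $K=\{\f(w_0),g\}$. Then $S_4=S_5=S_0=\{\f(w_3),g\}$.
Proposition~\ref{wheel} applies to $c^*$ and
\[
(g_0,\dots,g_5)=\bigl(g,\ \f(w_0),\ g,\ g,\ \f(w_3),\ \f(w_3)\bigr),
\]
whose gaps are $2$ and $4$.
\end{proof}

We have excluded all of ($A_1$)--($A_6$), contradicting Theorem~\ref{structure}.
The induction is complete, and Theorem~\ref{main} is proved.

\section{Conclusions}
The acyclic chromatic number of the torus was known to be $7$ or $8$, and we have shown that it is $7$.
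Conjecture~\ref{conj} therefore holds for the torus, although it fails for large genus.

Two observations carry most of the inductive step.
An edge added in a reduction forces different colors on its ends, and it also forbids a bichromatic path between them.
In addition, a blocking cycle of nonzero homology class makes its complement behave like the plane (Lemma~\ref{cross}).

The second observation fails for one-sided cycles, so the Klein bottle requires further arguments.
It would also be interesting to know whether toroidal graphs are acyclically $7$-list-colorable, which would extend the planar theorem of \cite{BFKRS02}.

\end{document}
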